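\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Logic of Cardinal Addition and Multiplication\\ Without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which laws do sums and products of cardinals obey in Zermelo--Fraenkel set theory? We give a complete answer for universal sentences, and we characterize the naturally ordered semirings which embed into the cardinals of a transitive model of $\ZF$. Beyond the semiring laws and the Cantor--Schr\"oder--Bernstein Theorem, one principle suffices. It says that an inequality holds if loop-free programs witness it up to every factor $1+\eps$. Every other proposed law fails, in some model, for sets of reals.

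The theory differs sharply from that of addition alone. The laws valid for Dedekind-infinite cardinals form a $\Pi^0_2$-complete set, and there is a law which holds in every permutation model but is not a theorem of $\ZF$.
\end{abstract}

\section{Introduction}

We suppose that $\ZF$ has a countable transitive model. With the Axiom of Choice, the sum and the product of two infinite cardinals are both equal to the larger of the two. Without it, much of this arithmetic disappears, but some laws survive for non-trivial reasons. Examples are the Cantor--Schr\"oder--Bernstein Theorem and division by a positive integer \cite{Tarski49}. One would like to know all of the surviving laws. For the ordering alone, there are none beyond those of a partial order.

\begin{theorem}[Jech \cite{Jech66} and Takahashi \cite{Takahashi}]
Every partial order embeds into the cardinals of some model of $\ZF$.
\end{theorem}

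\noindent Harrison-Trainor and Kulshreshtha \cite{HTK} settled the additive case. They axiomatized cardinality comparison in finite fields of sets, using a principle called Covered Generalized Finite Cancellation. Here we treat addition and multiplication together.

A \textit{naturally ordered semiring} is a commutative semiring with $0\neq1$ in which the relation $a\leq b$, defined by $\exists c\,(a+c=b)$, is antisymmetric. We prove the following representation theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a naturally ordered semiring which belongs to a countable transitive model of $\ZFC$. The following are equivalent:
\begin{enumerate}
\item There are a transitive model of $\ZF$ and sets $A_a$ in it, for $a\in K$, such that $a\mapsto|A_a|$ preserves $0$, $1$, sums, and products, and
\[ a\leq b\iff |A_a|\leq|A_b|.\]
\item $K$ satisfies Explicit Cancellation.
\end{enumerate}
When these hold, the $A_a$ can be taken to be sets of reals.
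\end{theorem}

To describe Explicit Cancellation, we need a way to say which variables stand for Dedekind-infinite sets.

\begin{definition}\label{def:system}
A \textit{system} is a set of variables together with a list of equations $P=Q$ between polynomials over $\mathbb N$ in those variables. A variable $x$ is \textit{large} if $x+1=x$ is on the list, and \textit{small} otherwise. A solution of the system, in a semiring or in the cardinals, is \textit{proper} if each small variable takes a value $a$ which is not a natural number and has $a+1\neq a$.
\end{definition}

\noindent In a proper solution by cardinals, the large variables are Dedekind-infinite and the small variables are infinite but Dedekind-finite. Finite cardinals will be handled by substituting numerals.

Suppose that $\Sigma$ is a finite system and that we are handed a bijection for each of its equations. A \textit{program} is a loop-free procedure which may apply these bijections and their inverses and test elements for equality. We write $\Sigma\vdash R\leq S$ if the following holds once a fixed finite number of elements of the small sets have been named. For every $d$ and $\eps>0$ there is a program from $nR$ to $mS$, for some $m\leq(1+\eps)n$, which is undone by a second program whenever the small sets have at most $d$ elements. This is an arithmetical condition; the precise version is Definition \ref{def:vdash}. Our principle is:
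\begin{description}
\item[Explicit Cancellation:] If $\Sigma\vdash R\leq S$, then every proper solution of $\Sigma$ satisfies $R\leq S$.
\end{description}
It includes division by $m$, subtraction of Dedekind-finite sets, and the cancellation principle of \cite{HTK}. It is provable in $\ZF$, and it is complete in the following sense. We write $\DC$ for the Principle of Dependent Choices.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Sigma$ be a finite system, and let $R_1\leq S_1,\ldots,R_k\leq S_k$, with $k\geq 1$, be inequalities in its variables. The following are equivalent:
\begin{enumerate}
\item In every transitive model of $\ZF$, every proper solution of $\Sigma$ satisfies some $R_j\leq S_j$.
\item The same holds for proper solutions by sets of reals.
\item $\Sigma\vdash R_j\leq S_j$ for some $j$.
\end{enumerate}
If every variable is large, one may also replace $\ZF$ by $\ZF+\DC$.
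\end{theorem}

\begin{corollary}\label{cor:translation}
From a universal sentence $\varphi$ in the language $\{0,1,+,\cdot,\leq\}$ of cardinal arithmetic one can compute a sentence $\varphi^*$ of first-order arithmetic such that $\varphi$ holds in all transitive models of $\ZF$ if and only if $\varphi^*$ is true. Moreover, $\ZF$ proves $\varphi$ if and only if it proves $\varphi^*$.
\end{corollary}

The additive logic of \cite{HTK} has a decidable set of axioms, and its countermodels come from permutation models. We show that neither feature can be retained when products are allowed. By a \textit{Horn law} we mean a universal sentence saying that finitely many equations imply an inequality.

\begin{theorem}\label{thm:complexity}
The set of universal sentences which hold of the Dedekind-infinite cardinals in every transitive model of $\ZF$ is $\Pi^0_2$-complete. The same is true of the set of such Horn laws.
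\end{theorem}

\begin{theorem}\label{thm:permutation}
There is a Horn law which holds whenever the reals can be well-ordered, and in every permutation model, but which fails in a model of $\ZF+\DC$.
\end{theorem}

\noindent For finite cardinals, undecidability is to be expected from Hilbert's tenth problem. Theorem \ref{thm:complexity} concerns precisely the cardinals whose arithmetic is trivial under choice.

\medskip

There are two close predecessors of these results which involve multiplication. Following Nerode's work on isols \cite{Nerode}, Ellentuck \cite{Ell65,Ell69} reduced universal sentences built from equations, with variables ranging over Dedekind-finite cardinals, to statements about the natural numbers. Our treatment of small variables through finite substructures is in that tradition. In another direction, Blass \cite{Blass} showed that if a polynomial equation follows from $T=1+T^2$ in intuitionistic set theory, then it is witnessed by a bijection which inspects trees only to a bounded depth; see also Gates \cite{Gates}. Theorem \ref{thm:complete} is a result of this kind for classical $\ZF$ and arbitrary hypotheses, where a factor $1+\eps$ must be allowed. For other work on addition see \cite{TarskiCA,Bradford,JinShen}, and for extensions of the Jech--Takahashi theorem see \cite{Karagila,ShenZhou}. We do not consider exponentiation, surjections, or alternating quantifiers.

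The paper is organized as follows. Section \ref{sec:arch} proves the one infinitary fact about cardinals that we need. Section \ref{sec:formal} defines the relation $\vdash$ and proves soundness. Completeness then takes three steps. In Section \ref{sec:measures} we show that $\Sigma\vdash R\leq S$ holds unless there is an obstruction on a space of types, the main one being an invariant measure. In Section \ref{sec:random} we show that, after adding random reals, definable matchings respect such measures, and we build homogeneous structures realizing all types. In Section \ref{sec:rep} we turn these structures into models of $\ZF$ in which every injection gives rise to a definable matching. Section \ref{sec:tiles} proves Theorems \ref{thm:complexity} and \ref{thm:permutation} by coding tilings of the plane into products of cardinals.

\section{Archimedean cancellation without the axiom of choice}\label{sec:arch}

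The next theorem is a form of the Archimedean property of cardinal algebras, due to Fillmore \cite{Fillmore}. Cardinal algebras rely on countable choice, and we need a version which makes no choices at all. We therefore include a proof, by Tarski's method of exhaustion \cite{Tarski49,TarskiCA}.

\begin{theorem}[Archimedean Cancellation, $\ZF$]\label{thm:arch}
Suppose that we are given a sequence of injections $g_k\colon n_k\times X\to m_k\times Y$, with $n_k\geq1$ and $\inf_k m_k/n_k\leq1$. Then there is an injection $X\to Y$ which is uniformly definable from these data.
\end{theorem}

\begin{proof}
Assume that $X$ and $Y$ are disjoint. For each $k,i,j$, the relation $g_k(i,x)=(j,y)$ defines a partial injection $x\mapsto y$. List the finite compositions of these maps and their inverses, including the identity, as $\gamma_0,\gamma_1,\ldots$. They divide $X\cup Y$ into orbits, and each $g_k$ restricts to any union of orbits. We will split $X\cup Y$ into countably many unions of orbits and define an injection on each. In this proof $A\leq B$ means that a particular injection has been defined. We use Hilbert's hotel in the form
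\begin{equation}\label{eq:hotel}
\omega\times D\leq Y\quad\Longrightarrow\quad Y+D\leq Y.
\end{equation}

Sets $A\subseteq X$ and $B\subseteq Y$ can be \textit{greedily matched}: at stage $s$, match each unmatched $a\in A$ with $\gamma_s(a)$, provided that this is an unmatched element of $B$. In every orbit, this exhausts either $A$ or $B$.

Greedily match $X$ with $Y$, and let $D$ be the unmatched part of $X$, so that $X\leq Y+D$. Now start afresh and greedily match $D$ with $Y$, then $D$ with what remains of $Y$, and so on. On the union of the orbits in which every round exhausts $D$, we get $\omega\times D\leq Y$. There $X\leq Y$ by \eqref{eq:hotel}.

Next fix $j\geq1$ and restrict to the orbits in which round $j$ is the first not to exhaust $D$. There $Y$ is used up, so $Y\leq jD$. Also $D$ meets each of these orbits, so the original matching exhausted $Y$, and $Y+D\leq X$. Take the first $k$ for which $n=n_k$ and $m=m_k$ satisfy $jm<(j+1)n$. Then
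\[ (j+1)nY\leq jn(Y+D)\leq jnX\leq jmY.\]
With $t=jm$, this gives $tY+Y\leq tY$. Iterating this injection gives an injection $\omega\times Y\to t\times Y$. Put $y$ in $Y_i$ if $i<t$ is least such that infinitely many points of $\omega\times\{y\}$ are sent into $\{i\}\times Y$. Then $\omega\times Y_i\leq Y$, so $Y+Y_i\leq Y$. Applying this for each $i$ in turn gives $Y+Y\leq Y$. Hence $X\leq mY\leq Y$.
\end{proof}

\section{Formal language, structures, and axioms}\label{sec:formal}

\subsection{Structures}

Write each polynomial, in a fixed way, as a sum of products of variables, allowing repetitions and empty products. For a family of sets $B=(B_x)$, let $P(B)$ be the corresponding disjoint union of Cartesian products. An element of $P(B)$ consists of a \textit{tag}, which names a summand, and a tuple of \textit{entries}. We identify $(P+Q)(B)$ with $P(B)\sqcup Q(B)$, and $(nP)(B)$ with $n\times P(B)$.

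\begin{definition}
Let $\Sigma$ be a finite system. A \textit{$\Sigma$-structure} $B$ consists of disjoint sets $B_x$, called its \textit{sorts}, and a bijection $f\colon P(B)\to Q(B)$ for each equation $P=Q$ on the list. It is \textit{$d$-bounded} if each small sort has at most $d$ elements, and \textit{bounded} if it is $d$-bounded for some $d$. The system is \textit{feasible} if for every $c$ it has a bounded structure in which each small sort has at least $c$ elements.
\end{definition}

A \textit{substructure} is a family of subsets closed under the bijections and their inverses. Large sorts are always infinite. Indeed, if $f\colon B_x\sqcup\{*\}\to B_x$ is the bijection for $x+1=x$, then $f(*),f(f(*)),\ldots$ are distinct.

A \textit{subsystem} of a possibly infinite system $\Gamma$ is a finite system whose variables and equations come from $\Gamma$, and in which each variable has the same status, large or small, as in $\Gamma$. We allow a subsystem to list an equation more than once.

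\subsection{Programs}

\begin{definition}
A \textit{program} from $R$ to $S$ is a finite decision tree, run in a $\Sigma$-structure $B$ on an input from $R(B)$. It first branches on the tag of the input and stores its entries. At each later node it does one of the following:
\begin{itemize}
\item it stores the value of a constant symbol;
\item it branches on whether two stored elements are equal;
\item it applies one of the bijections, or its inverse, to a tagged tuple of stored elements, branches on the tag of the result, and stores the entries of the result.
\end{itemize}
At a leaf it either rejects, or outputs an element of $S(B)$ whose entries are stored elements.
\end{definition}

Programs are closed under composition and definition by cases. The behaviour of a program is described by a first-order formula. A run never leaves the substructure generated by the input and the constants, and every element of that substructure is stored by some program.

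\subsection{Explicit Cancellation}

\begin{definition}\label{def:vdash}
Take $c$ constant symbols for each small sort, and none for the large sorts. A \textit{$(c,d)$-witness} for $R\leq S$ is a pair of programs, $\pi$ from $R$ to $S$ and $\pi'$ from $S$ to $R$, such that
\[ \pi'(\pi(u))=u\quad\text{for all }u\in R(B)\]
whenever $B$ is a $d$-bounded $\Sigma$-structure and the constants name distinct elements. We write $\Sigma\vdash R\leq S$ if there is $c$ such that, for every $d$ and every rational $\eps>0$, there are $n\geq1$ and $m\leq(1+\eps)n$ for which $nR\leq mS$ has a $(c,d)$-witness.
\end{definition}

To be a witness is for a certain first-order sentence to be valid. This is a $\Sigma^0_1$ property, so $\vdash$ is arithmetical, and is absolute for transitive models. If all variables are large, then $c$ and $d$ play no role and $\vdash$ is $\Pi^0_2$.

We record two immediate facts. If $\Sigma$ is not feasible, then $\Sigma\vdash R\leq S$ holds vacuously for all $R$ and $S$. If $\Sigma'\vdash R\leq S$ for a subsystem $\Sigma'$ of a finite system $\Sigma$, then $\Sigma\vdash R\leq S$, since one may use the same bijection for every copy of a repeated equation.

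Three examples illustrate the definition. In each, a hypothesis $P\leq Q$ abbreviates $P+w=Q$ for a new variable $w$.
\begin{enumerate}
\item From $x+z=y+z$, with $z$ small, we get $x\leq y$. Apply the bijection repeatedly until the result lies in $y$. This takes at most $d+1$ steps, so the program depends on $d$.
\item From $a+e\leq a+f$ and $a\leq rf$, with $r\in\mathbb N$, we get programs for $a+ne\leq a+nf$, and so for $ne\leq(n+r)f$. Hence $e\leq f$. This is the essential case of Covered Generalized Finite Cancellation, and it shows the role of $\eps$.
\item From $xy=uv$ and $xu\leq p+q$ we get $xy\leq pv+qy$. Given a pair $(\mathsf x,\mathsf y)$, compute the corresponding pair $(\mathsf u,\mathsf v)$, and then the image $\mathsf t$ of $(\mathsf x,\mathsf u)$. Output $(\mathsf t,\mathsf v)$ if $\mathsf t$ lies in $p$, and $(\mathsf t,\mathsf y)$ otherwise. In both cases the input can be recovered.
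\end{enumerate}

\begin{theorem}[Soundness, $\ZF$]\label{thm:sound}
The cardinals satisfy Explicit Cancellation.
\end{theorem}

\begin{proof}
Suppose that $\Sigma\vdash R\leq S$, with $c$ as in Definition \ref{def:vdash}. Given a proper solution, make finitely many choices to obtain a $\Sigma$-structure $A$ with $c$ distinct constants in each small sort.

For $u\in(R+S)(A)$, let $\gen u$ be the substructure generated by the entries of $u$ and the constants. It is countable, as programs enumerate it. The small sorts of $A$ are Dedekind-finite, so $\gen u$ is bounded. Let $d(u)$ be its least bound, and set
\[ R_d=\{u\in R(A):d(u)=d\},\qquad S_d=\{v\in S(A):d(v)=d\}.\]
For each $d$ and $k\geq1$, take the first $(c,d)$-witness $(\pi,\pi')$ for an inequality $nR\leq mS$ with $n\geq 1$ and $m\leq(1+1/k)n$. Let $u\in R_d$ and $i<n$. Running the programs inside $\gen u$, we see that $\pi(i,u)$ is some $(j,v)$ and that $\pi'(j,v)=(i,u)$. Hence $\gen v=\gen u$, and $v\in S_d$. So $\pi$ restricts to an injection $n\times R_d\to m\times S_d$.

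Theorem \ref{thm:arch} now gives injections $R_d\to S_d$, uniformly in $d$. Their union is an injection $R(A)\to S(A)$.
\end{proof}

\section{Invariant measures on types}\label{sec:measures}

In this section we fix a finite system $\Sigma$, polynomials $R$ and $S$, and a countable bounded $\Sigma$-structure $C$. A \textit{$C$-program} is a program which may use any elements of $C$ as constants. It can be run in any extension $B\supseteq C$. We write $C\gen u$ for the substructure generated by $C$ and the entries of $u$.

\begin{definition}
The \textit{type} of $u\in(R+S)(B)$ is the set of $C$-programs from $R+S$ to $1$ which do not reject $u$. For $d$ such that $C$ is $d$-bounded, let $Z_d$ be the set of types realized in $d$-bounded extensions of $C$. Write $Z_d=X_d\sqcup Y_d$, where $X_d$ consists of the types of elements of $R$, and $Y_d$ of the types of elements of $S$.
\end{definition}

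Two elements $u$ and $u'$ have the same type exactly when there is an isomorphism $C\gen u\to C\gen{u'}$ over $C$ which takes $u$ to $u'$. There are countably many $C$-programs, so we regard $Z_d$ as a subset of Cantor space. The $d$-bounded extensions of $C$ form an elementary class, so $Z_d$ is closed by the compactness theorem. Membership in any clopen subset of $Z_d$ can be tested by a $C$-program.

Let $\pi$ and $\pi'$ be $C$-programs from $R+S$ to itself. Then $\pi$ is a bijection from $\{u:\pi'\pi u=u\}$ onto $\{v:\pi\pi'v=v\}$. It induces a homeomorphism between the corresponding clopen subsets of $Z_d$, which we call a \textit{move}. Moves are closed under composition, inverses, and restriction to clopen sets. Write $p\sim q$ if some move takes $p$ to $q$. If $C\gen u=C\gen v$ is $d$-bounded, then the types of $u$ and $v$ are related by $\sim$. A measure on $Z_d$ is \textit{invariant} if every move preserves it.

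The first half of the next proof is a version of Tarski's duality between invariant measures and equidecompositions; compare \cite{TarskiCA,Chen}. It plays the part that the representation theorems for comparative probability play in \cite{HTK}.

\begin{theorem}\label{thm:duality}
Suppose that for every $d$ such that $C$ is $d$-bounded:
\begin{enumerate}
\item[(i)] for every $p\in X_d$ there is $q\in Y_d$ with $p\sim q$;
\item[(ii)] every invariant Borel probability measure $\mu$ on $Z_d$ has $\mu(X_d)\leq\mu(Y_d)$.
\end{enumerate}
Then $\Sigma\vdash R\leq S$.
\end{theorem}

\begin{proof}
Fix $c$ such that $C$ is $c$-bounded. Let $d\geq c$ and $\eps>0$, and drop the subscript $d$. It suffices to find a $(c,d)$-witness for some $nR\leq mS$ with $n\geq 1$ and $m\leq(1+\eps)n$.

\begin{claim}
There are such $n$ and $m$, and $C$-programs $\pi$ from $nR$ to $mS$ and $\pi'$ from $mS$ to $nR$, such that $\pi'\pi$ is the identity in every $d$-bounded extension of $C$.
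\end{claim}

\begin{proof}
We may assume that $Z$ is non-empty. For finite formal disjoint sums $U$ and $U'$ of clopen sets, write $U\sqsubseteq U'$ if $U$ can be cut into finitely many clopen pieces which are carried by moves onto disjoint subsets of $U'$. This relation is transitive and additive. It holds whenever every point occurs in at least as many summands of $U'$ as of $U$.

By (i) and compactness, $Z\sqsubseteq eY$ for some integer $e$. So every invariant probability measure gives $Y$ positive measure. Fix $k\geq 1$. By (ii), the function
\[ \phi=(k+1)1_Y-k1_X\]
has positive integral for every invariant probability measure.

Let $D$ be the real span of the functions $1_U-1_{\gamma U}$, where $\gamma$ is a move with domain $U$. Then $\phi+\delta$ is strictly positive for some $\delta\in D$. Otherwise, the Hahn--Banach theorem separates $\phi+D$ from the open cone of strictly positive continuous functions. The separating functional is positive, vanishes on $D$, and is at most $0$ at $\phi$. After normalization it is an invariant probability measure with $\int\phi\leq0$, a contradiction.

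By compactness of $Z$, we may take the coefficients of $\delta$ to be rational. By inverting moves, we may take them to be positive. Clearing denominators gives an integer $s\geq1$ and moves $\gamma_i$, with domains $U_i$, such that
\[ sk\,1_X+\sum_i1_{\gamma_iU_i}\leq s(k+1)1_Y+\sum_i1_{U_i}.\]
Thus $skX+U\sqsubseteq s(k+1)Y+U$, where $U=\sum_iU_i$. Choose $e'$ with $U\sqsubseteq e'Y$. Iterating $t$ times gives
\[ tskX\sqsubseteq\big(ts(k+1)+e'\big)Y.\]
For large $k$, and then large $t$, this has the form $nX\sqsubseteq mY$ with $m\leq(1+\eps)n$. The program $\pi$ tests which piece contains the type of its input and performs the corresponding move. The images of the pieces are disjoint clopen sets, so a program $\pi'$ can determine which move was used and undo it.
\end{proof}

It remains to remove the dependence on $C$. By the compactness theorem, only a finite part of the diagram of $C$ is needed for the claim. That is, there are a finite set $C_0\subseteq C$ containing the constants used, and finitely many true facts $f(s)=t$ with entries in $C_0$, with the following property. The composite $\pi'\pi$ is the identity in any $d$-bounded structure in which $C_0$ is interpreted by distinct elements satisfying these facts.

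Let $B$ be any $d$-bounded structure with $c$ distinct constants in each small sort. Interpret the elements of $C_0$ in small sorts by these constants. Interpret those in a large sort by distinct terms of the sequence $f(*),f(f(*)),\ldots$ for that sort. Now go through the facts $f(s)=t$ one at a time, and each time replace $f$ by its composite with the transposition of $f(s)$ and $t$. This makes the current fact true. It preserves the earlier facts about $f$, because they all hold of a single bijection in $C$.

We obtain a new $d$-bounded structure on the same sorts, in which $\pi'\pi$ is the identity. The interpretation of $C_0$, the new bijections, and their inverses are all computed in $B$ by programs which do not depend on $B$. Substituting these into $\pi$ and $\pi'$ gives the required $(c,d)$-witness.
\end{proof}

\section{Random reals and rich structures}\label{sec:random}

Let $V_0$ be a countable transitive model of $\ZFC+\CH$, and let $V_1$ be a generic extension of $V_0$ by the measure algebra of $2^{\omega_1}$. Then $V_1$ satisfies $\CH$. Each real of $V_1$ lies in an intermediate model over which $V_1$ is again an extension by the measure algebra of $2^{\omega_1}$. This algebra is weakly homogeneous. Names for real numbers over a measure algebra correspond to measurable functions, modulo null sets. See \cite{Kunen} for background.

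\subsection{Definable matchings}

We keep the notation of Section \ref{sec:measures}, and take the elements of $C$ to be natural numbers.

\begin{definition}
A \textit{matching} on $Z_d$ is a function $w\colon X_d\times Y_d\to[0,1]$ such that $w(p,q)=0$ unless $p\sim q$, and
\[ \sum_qw(p,q)=1\ \text{ for each }p\in X_d,\qquad \sum_pw(p,q)\leq1\ \text{ for each }q\in Y_d.\]
\end{definition}

A Borel matching would give condition (ii) of Theorem \ref{thm:duality} by integration. Following an idea of Solovay (compare \cite{Solovay}), we use random forcing to integrate functions which are merely definable.

\begin{lemma}\label{lem:transport}
In $V_1$, suppose that there is a matching on $Z_d$ which is definable from a real and an ordinal. Then conditions (i) and (ii) of Theorem \ref{thm:duality} hold for $d$.
\end{lemma}

\begin{proof}
Condition (i) is immediate. For (ii), let $\mu$ be an invariant probability measure. Take an intermediate model $V'$ as above which contains $C$, the real parameter, and the restriction of $\mu$ to clopen sets. We work in $V'$. By weak homogeneity, the measure algebra of $2^{\omega_1}$ forces that the given formula defines a matching $w$.

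The space $Z_d\times2^\omega$, with the product of $\mu$ and the usual measure, is an atomless standard probability space. So the measure algebra of $Z_d\times2^{\omega_1}$ is isomorphic to that of $2^{\omega_1}$, and it forces the same statement. Let $\dot p$ name the generic point of $Z_d$.

List as $\gamma_0,\gamma_1,\ldots$ the moves from subsets of $X_d$ into $Y_d$. Let $D_j$ be the Borel set of those $p\in\operatorname{dom}\gamma_j$ at which $\gamma_j$ agrees with no earlier $\gamma_i$. Each pair $p\sim q$ in $X_d\times Y_d$ then has $p\in D_j$ and $q=\gamma_jp$ for exactly one $j$. Let $F_j$ be the measurable function which represents $w(\dot p,\gamma_j\dot p)$ when $\dot p\in D_j$, and is $0$ otherwise. Let $G_j$ represent $w(\gamma_j^{-1}\dot p,\dot p)$ when $\dot p\in\gamma_jD_j$, and be $0$ otherwise. Since $w$ is forced to be a matching, almost everywhere we have
\[ \sum_jF_j=1_{X_d\times 2^{\omega_1}},\qquad\sum_jG_j\leq1_{Y_d\times 2^{\omega_1}}.\]

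Let $\iota_j$ be the involution of $Z_d$ which exchanges $D_j$ and $\gamma_jD_j$ by means of $\gamma_j$, and fixes all other points. It preserves $\mu$. The induced automorphism of the measure algebra takes $\dot p$ to a name for $\iota_j\dot p$, and it fixes the parameters defining $w$. Therefore $G_j=F_j\circ(\iota_j\times\mathrm{id})$ almost everywhere, and
\[ \mu(X_d)=\sum_j\int F_j=\sum_j\int G_j\leq\mu(Y_d).\qedhere\]
\end{proof}

\subsection{Rich structures}

Fix a countable system $\Gamma$ all of whose subsystems are feasible. We will give each equation many bijections, so that a definition with finitely many parameters can single out only finitely many of them.

\begin{definition}
A \textit{labelled structure} $B$ consists of a set of variables of $\Gamma$, disjoint sorts $B_x$ for these variables, and a further set of \textit{labels}. Each label $l$ carries an equation $P=Q$ of $\Gamma$ in these variables and a bijection $f_l\colon P(B)\to Q(B)$. For each large variable $x$ of $B$, some label must carry $x+1=x$.

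We write $C\subseteq B$ if the variables, sorts, and labels of $C$ are included in those of $B$, and each label of $C$ carries in $B$ the same equation and an extension of its bijection. A \textit{cell} is a labelled structure which has finitely many variables and labels, has finite small sorts, and is generated by finitely many elements.
\end{definition}

Thus a cell is a countable bounded $\Sigma$-structure for a subsystem $\Sigma$ of $\Gamma$, with one equation listed for each label. The structure with no variables and no labels is a cell.

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $B_1$ and $B_2$ be cells which extend a cell $C$ and have no other elements or labels in common. Then some cell extends both.
\end{lemma}

\begin{proof}
Take the union of the variables, sorts, and labels. Each label carries a partial injection on this union. For a label of $C$, this is because its two bijections agree on $P(C)$, and send $P(B_i)\setminus P(C)$ onto $Q(B_i)\setminus Q(C)$.

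By feasibility, the subsystem given by these variables and labels has a bounded structure $D$ whose small sorts are larger than those of the union. Enlarge each small sort of the union to its size in $D$, and add a countably infinite set to each large sort. Call the resulting family $B$.

Consider a label carrying $P=Q$. Since $|P(D)|=|Q(D)|$, either both sides involve a large variable or neither does. In the first case $P(B)$ and $Q(B)$ are countable, and the partial injection omits infinitely many elements of each. In the second case they are finite sets of the same size. So the partial injection extends to a bijection. Do this for every label, and take the substructure generated by the generators of $B_1$ and $B_2$.
\end{proof}

\begin{definition}
A labelled structure $N$ is \textit{rich} if:
\begin{enumerate}
\item[(a)] every finite set of its variables, elements, and labels lies in a cell $C\subseteq N$;
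\item[(b)] for every cell $C\subseteq N$, every cell $B\supseteq C$ embeds into $N$ over $C$.
\end{enumerate}
\end{definition}

By (a) and (b), the isomorphisms between cells of two rich structures form a back-and-forth system. By (b), applied to the empty cell, and feasibility, a rich structure has all the variables of $\Gamma$, has a label for every equation of $\Gamma$, and has all sorts infinite.

\begin{lemma}[$\ZFC+\CH$]\label{lem:rich}
There is a rich structure.
\end{lemma}

\begin{proof}
We build a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of countable structures satisfying (a), starting from the empty cell. Each $N_\alpha$ gives rise to at most $2^{\aleph_0}=\aleph_1$ instances of (b), up to isomorphism. By bookkeeping, it is enough to show how to meet one instance $C\subseteq B$.

Write $N_\alpha$ as the union of a chain of cells $C=C_0\subseteq C_1\subseteq\cdots$. Let $B_0$ be a copy of $B$ whose elements and labels outside $C$ are new. Let $B_{n+1}$ be an amalgam of $B_n$ and $C_{n+1}$ over $C_n$, with any further elements chosen outside $N_\alpha$. Set $N_{\alpha+1}=\bigcup_nB_n$.
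\end{proof}

\section{Representation Theorems}\label{sec:rep}

\begin{theorem}\label{thm:model}
Let $V_0$ be a countable transitive model of $\ZFC+\CH$. Let $\Gamma$ be a system which is countable in $V_0$ and all of whose subsystems are feasible. Then there are a transitive model $W$ of $\ZF$ and a proper solution $A=(A_x)$ of $\Gamma$ in $W$, consisting of sets of reals, such that for all polynomials $R$ and $S$,
\begin{equation}\label{eq:exact}
W\models|R(A)|\leq|S(A)|\iff\Sigma\vdash R\leq S\text{ for some subsystem $\Sigma$ of $\Gamma$}.
\end{equation}
If $\Gamma$ is finite and all of its variables are large, then $W$ can be taken to satisfy $\DC$.
\end{theorem}

\begin{proof}
Take the variables to be natural numbers. Let $V_1$ be as in Section \ref{sec:random}, and let $N$ be rich in $V_1$. Let $I$ be the set of elements and labels of $N$. Force over $V_1$ with the measure algebra of $(2^\omega)^I$, whose measure we call $\lambda$. This adds an injection $g\colon I\to2^\omega$. Let $N^g$ be the copy of $N$ obtained by replacing each $a\in I$ by $g(a)$. We code $N^g$ by its diagram, as a set of finite sequences of natural numbers and reals $g(a)$. Put
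\[ W=L(N^g)^{V_1[g]},\qquad A_x=g[N_x].\]
Then $W$ is a model of $\ZF$ in which $A$ is a solution of $\Gamma$ by infinite sets. Every element of $W$ is definable in $W$ from $N^g$, an ordinal, and finitely many of the reals $g(a)$.

We first prove the forward direction of \eqref{eq:exact}. Suppose that a formula $\theta$, with parameters $N^g$, an ordinal $\xi$, and $g(\bar c)$, defines in $W$ an injection $R(A)\to S(A)$. Choose a cell $C\subseteq N$ which contains $\bar c$ and the variables of $R$ and $S$. Let $\Sigma$ be its subsystem. After renaming, we may assume that the elements and labels of $C$ are natural numbers.

We use the notation of Section \ref{sec:measures} for $\Sigma$ and $C$. In particular, $C\gen u$ is generated using only the labels of $C$. For $u\in(R+S)(N)$ it is a cell, by (a). By (b), every type of $V_1$ in every $Z_d$ is realized in $N$.

Let $e\neq0$ be the Boolean value of the statement that $\theta$, with the parameters above, defines an injection $R(A)\to S(A)$ in $L(N^g)$. For $u\in R(N)$ and $v\in S(N)$, let $e(u,v)\leq e$ be the Boolean value that, in addition, this injection sends $g(u)$ to $g(v)$. Set $\rho(u,v)=\lambda(e(u,v))/\lambda(e)$. For fixed $u$ the values $e(u,v)$ partition $e$, and for fixed $v$ they are disjoint. So in $V_1$,
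\begin{equation}\label{eq:sums}
\sum_v\rho(u,v)=1,\qquad\sum_u\rho(u,v)\leq1.
\end{equation}

\begin{claim}\label{cl:invariance}
The number $\rho(u,v)$ depends only on the isomorphism type of $(C\gen{u,v},u,v)$ over $C$. This remains so if $N$ is allowed to vary over the rich structures of $V_1$ which extend $C$.
\end{claim}

\begin{proof}
Let $u',v'$ in $N'$ have the same isomorphism type as $u,v$ in $N$. We argue outside $V_1$. There $N$ and $N'$ are countable, so a back-and-forth argument gives an isomorphism $\sigma\colon N\to N'$ over $C$ which takes $u,v$ to $u',v'$.

Only countably many null sets are coded in $V_1$, so almost every $g\in(2^\omega)^I$ is generic over $V_1$. For such $g$, a statement holds in $V_1[g]$ exactly when $g$ lies in a Borel set, coded in $V_1$, which represents its Boolean value. Moreover, $L(N^g)^{V_1[g]}$ is determined by $N^g$ and the ordinal height of $V_1$. Hence $\lambda(e(u,v))$ is the actual probability of an event which depends only on $(N^g,g(\bar c),g(u),g(v))$. Composition with $\sigma$ is measure-preserving and identifies these data for $N$ and for $N'$. So the two probabilities agree. The same argument applies to $\lambda(e)$.
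\end{proof}

\begin{claim}\label{cl:local}
If $\rho(u,v)>0$, then $C\gen u=C\gen v$.
\end{claim}

\begin{proof}
Suppose that some entry of $v$ lies outside $C\gen u$. For any $k$, use Lemma \ref{lem:amalg} to amalgamate $k$ copies of $C\gen{u,v}$ disjointly over $C\gen u$, and embed the result into $N$ over $C\gen u$. This gives distinct $v_1,\ldots,v_k$, and $\rho(u,v_i)=\rho(u,v)$ by Claim \ref{cl:invariance}. By \eqref{eq:sums}, $\rho(u,v)\leq1/k$. So $\rho(u,v)=0$. If some entry of $u$ lies outside $C\gen v$, argue in the same way with the second sum in \eqref{eq:sums}.
\end{proof}

\begin{claim}\label{cl:matching}
In $V_1$, each $Z_d$ has a matching which is definable from a real and an ordinal.
\end{claim}

\begin{proof}
For $p\in X_d$ and $q\in Y_d$, consider the isomorphism classes over $C$ of triples $(B,u,v)$ such that $B=C\gen u=C\gen v$, $u$ has type $p$, and $v$ has type $q$. Each class is represented in $N$, and has a value of $\rho$ by Claim \ref{cl:invariance}. Let $w(p,q)$ be the sum of these values. Then $w(p,q)=0$ unless $p\sim q$.

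Fix $u\in R(N)$ of type $p$. Each class has a representative of the form $(C\gen u,u,v)$. It has only one, since an automorphism of $C\gen u$ fixing $C$ and $u$ is the identity. By Claim \ref{cl:local}, $w(p,q)$ is therefore the sum of $\rho(u,v)$ over all $v$ of type $q$. The same claim shows that any $v$ with $\rho(u,v)>0$ has its type in $Y_d$. So $\sum_qw(p,q)=1$. Similarly, if we fix $v$ of type $q$, then $w(p,q)$ is the sum of $\rho(u,v)$ over all $u$ of type $p$. So $\sum_pw(p,q)\leq1$.

By Claim \ref{cl:invariance}, any rich extension of $C$ gives the same function $w$. Hence $w$ is definable in $V_1$ from $\xi$ and a real coding $\Gamma$, $C$, and $\bar c$.
\end{proof}

Now apply Lemma \ref{lem:transport} and Theorem \ref{thm:duality} in $V_1$. They give $\Sigma\vdash R\leq S$, and this statement is absolute. This proves the forward direction of \eqref{eq:exact}.

Next we check that the solution is proper. Suppose that $x$ is small and $A_x$ is Dedekind-infinite in $W$. By what we have just proved, $\Sigma\vdash x+1\leq x$ for some subsystem $\Sigma$. By feasibility, there is a bounded $\Sigma$-structure with room for the constants, in which the sort $x$ has some size $k\geq1$. Running the witnesses there gives $n(k+1)\leq mk$ for some $m<(1+1/k)n$, which is absurd. So the solution is proper, and the reverse direction of \eqref{eq:exact} follows from Theorem \ref{thm:sound}.

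Finally, suppose that $\Gamma$ is finite and has only large variables. To obtain $\DC$, we replace finite supports by countable ones. Use $\Gamma$-structures without labels, and call every countable $\Gamma$-structure a cell. Lemma \ref{lem:amalg} holds with the same proof. Starting from any cell, a chain of amalgamations of length $\omega_1$ gives in $V_1$ a structure $N$ of size at most $\aleph_1$ which satisfies (b). Call such structures rich. Any isomorphism between cells of two of them extends to an isomorphism \textit{in $V_1$}, by a back-and-forth of length $\omega_1$.

Let $W=L(\mathbb R,N^g)^{V_1[g]}$. As $N^g$ is coded by a set of reals and $V_1[g]$ satisfies $\ZFC$, the model $W$ satisfies $\ZF+\DC$. Each of its elements is definable in it from $N^g$, an ordinal, and a real. The real has the form $b(g{\restriction}C)$ for a cell $C$ and a Borel function $b$ coded in $V_1$. Use this parameter in place of $g(\bar c)$. Claim \ref{cl:invariance} now holds because an isomorphism over $C$ which lies in $V_1$ induces a measure-preserving isomorphism of the measure algebras, respecting the names for $N^g$ and $b(g{\restriction}C)$. In Claim \ref{cl:matching}, include a code for $b$ in the real parameter. The rest of the proof is unchanged, since Section \ref{sec:measures} does not require $C$ to be finitely generated.
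\end{proof}

We can now prove the representation and completeness theorems from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (1) holds. The map $a\mapsto|A_a|$ is injective by antisymmetry, so it takes proper solutions to proper solutions. It also reflects $\leq$. Thus (2) follows from Theorem \ref{thm:sound} and the absoluteness of $\vdash$.

Suppose that (2) holds. By forcing, we may assume that $K$ is countable in a countable transitive model $V_0$ of $\ZFC+\CH$. Take a variable $x_a$ for each $a\in K$ which is not a natural number. Let $\Gamma$ list all equations which are true in $K$ under $x_a\mapsto a$. This assignment is a proper solution of every subsystem. An infeasible subsystem would give $1\leq0$ in $K$ by Explicit Cancellation, and hence $0=1$. So all subsystems are feasible. In particular, distinct natural numbers are distinct in $K$.

Let $W$ and $A$ be given by Theorem \ref{thm:model}. For $a\in K$, let $P_a$ be the variable $x_a$ or the numeral for $a$, and let $A_a$ be a set of reals in $W$ of size $|P_a(A)|$. The equations $P_a+P_b=P_{a+b}$ and $P_aP_b=P_{ab}$ are in $\Gamma$. So $a\mapsto|A_a|$ is a homomorphism, and therefore preserves $\leq$. If $|A_a|\leq|A_b|$, then $\Sigma\vdash P_a\leq P_b$ for some subsystem, and $a\leq b$ by Explicit Cancellation.
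\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Theorem \ref{thm:sound} shows that (3) implies (1), and (1) implies (2). If (3) fails, then $\Sigma$ is feasible, and so are its subsystems. Also no subsystem $\Sigma'$ has $\Sigma'\vdash R_j\leq S_j$ for any $j$. Theorem \ref{thm:model}, with $\Gamma=\Sigma$, gives a proper solution by sets of reals in which all of the inequalities fail. If every variable is large, the model can be taken to satisfy $\DC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:translation}]
Replace each equation in $\varphi$ by two inequalities, using the Cantor--Schr\"oder--Bernstein Theorem, and pass to conjunctive normal form. Then replace each hypothesis $P\leq Q$ by $P+w=Q$ with $w$ new. This makes $\varphi$ a conjunction of universally quantified clauses
\[ \bigwedge_iP_i=Q_i\ \longrightarrow\ \bigvee_jR_j\leq S_j,\]
where an empty disjunction is written as $1\leq0$. A \textit{case} of a clause is obtained by doing one of three things to each variable $x$: substituting a numeral for it, adding the hypothesis $x+1=x$, or leaving it alone. Every cardinal is finite, Dedekind-infinite, or infinite and Dedekind-finite. So the clause holds exactly when each case holds for all proper solutions of its hypotheses.

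Let $\varphi^*$ say that every case of every clause satisfies (3) of Theorem \ref{thm:complete}. The first assertion follows from that theorem. By Theorem \ref{thm:sound}, $\ZF$ proves $\varphi^*\to\varphi$. Conversely, suppose that a finite fragment of $\ZF$ proves $\varphi$. To make $W$ satisfy that fragment, the proof of Theorem \ref{thm:model} needs $V_0$ to satisfy only a finite fragment of $\ZFC+\CH$. By reflection in $L$, $\ZFC$ proves that such a $V_0$ exists. So $\ZFC$ proves $\varphi^*$. As $\varphi^*$ is arithmetical, $\ZF$ proves it too.
\end{proof}

\section{Complexity and permutation models}\label{sec:tiles}

\subsection{Coding tilings by products}

A \textit{tile set} is a finite non-empty set $T$ with relations $H_1,H_2\subseteq T^2$. A \textit{tiling} is a map $\vartheta\colon\mathbb Z^2\to T$ such that $(\vartheta(i,j),\vartheta(i+1,j))\in H_1$ and $(\vartheta(i,j),\vartheta(i,j+1))\in H_2$ for all $i,j$.

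We will keep two copies of each coordinate and advance them in turn, so that neighbouring tiles can be compared. This idea is adapted from Gimbert's undecidability proof for distributed games \cite{Gimbert}. The system $\Sigma_T$ has the variables $a_0,a_1,x_0,x_1,b_0,b_1,y_0,y_1,z$, and $s_\tau,t_\tau$ for $\tau\in T$. All of them are large. The other equations are
\begin{align*}
a_0x_0&=a_1x_0,&b_0y_0&=b_1y_0,&x_0y_0&=\textstyle\sum_\tau s_\tau,\\
a_1x_1&=a_0x_1,&b_1y_1&=b_0y_1,&x_1y_1&=\textstyle\sum_\tau t_\tau.
\end{align*}
For $M\subseteq T$ put $\Omega_M=\sum_{\tau\in M}a_0b_0s_\tau x_1y_1$, and put
\[ E=\sum_{\sigma\neq\tau}a_0b_0s_\tau t_\sigma+\sum_{(\sigma,\tau)\notin H_1}a_1b_0s_\tau t_\sigma+\sum_{(\sigma,\tau)\notin H_2}a_0b_1s_\tau t_\sigma.\]

In a $\Sigma_T$-structure, we use the last column of equations to identify elements of the sorts $s_\tau$ and $t_\tau$ with pairs. Those two bijections then amount to colourings $\chi_0$ of $x_0y_0$ and $\chi_1$ of $x_1y_1$ by tiles. We call the sorts $a_0,a_1,x_0,x_1$, with the two bijections in the first column, the \textit{horizontal track}. The second column similarly gives the \textit{vertical track}. An element of $\Omega_T$ or $E$ consists of a triple from each track. The \textit{colour} of an element of $\Omega_T$ is its value under $\chi_0$, so $\Omega_M$ consists of the elements with colour in $M$.

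\begin{lemma}[$\ZF$ or $\ZFA$]\label{lem:action}
For every $\Sigma_T$-structure $B$, there are an action of $\mathbb Z^2$ on $\Omega_T(B)$ and a partition $\Omega_T(B)=F\sqcup G$ into invariant sets such that:
\begin{enumerate}
\item $|2\times F|\leq|(zE)(B)|$;
\item for each $p\in G$, the map $\vartheta_p$ which sends $(i,j)$ to the colour of $(i,j)\cdot p$ is a tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ act on the horizontal triple by applying the bijection $a_0x_0\to a_1x_0$ and then the bijection $a_1x_1\to a_0x_1$. Define $\beta$ in the same way on the vertical triple. These are commuting permutations of $\Omega_T(B)$, and they give the action.

Call $p$ \textit{faulty} if $p$ itself, or the result of the first half of $\alpha$ or of $\beta$ on $p$, belongs to $E(B)$. These three possibilities lead to the three different sums in $E$, so the faulty points inject into $E(B)$. Suppose that $p$ is not faulty. Then $\chi_1$ and $\chi_0$ agree at $p$. After the first half of $\alpha$, the value of $\chi_1$ is still the colour of $p$, while the value of $\chi_0$ is the colour of $\alpha p$. So this pair of colours lies in $H_1$. Likewise the colours of $p$ and $\beta p$ form a pair in $H_2$.

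Let $F$ be the union of the orbits containing a faulty point, and let $G$ be the rest. Then (2) holds. Fix an enumeration of $\mathbb Z^2$. Send $p\in F$ to $(h,h\cdot p)$, where $h$ is the first element for which $h\cdot p$ is faulty. This shows that $F$ injects into $\omega\times E(B)$. Since $B_z$ is Dedekind-infinite, (1) follows.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $\vartheta$ be a tiling and let $M,M'\subseteq T$. If $n\Omega_M\leq m(\Omega_{M'}+zE)$ has a witness over $\Sigma_T$, then there is an injection
\[ n\times\vartheta^{-1}(M)\longrightarrow m\times\vartheta^{-1}(M')\]
which moves the $\mathbb Z^2$ coordinate by a bounded distance.
\end{lemma}

\begin{proof}
We build a structure $B$ in which to run the witness. Begin with any countable $\Sigma_T$-structure $C$. Call an instance of a track bijection a \textit{link}. It has two \textit{sides}, each of which is a pair. To the horizontal track of $C$, add elements $\mathsf a^k$ and $\mathsf x^k$, for $k\in\mathbb Z$, of sorts $a_{k\bmod2}$ and $x_{k\bmod2}$. Add the links
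\[ L_k\colon\ (\mathsf a^k,\mathsf x^k)\longmapsto(\mathsf a^{k+1},\mathsf x^{k+2}).\]
Now complete the track freely in $\omega$ steps. At each step, take a pair $P$ on which a bijection or its inverse is not yet defined, and link it to a pair $Q$ of new elements.

The \textit{closure} of a set is the least superset which contains the track of $C$ and which contains both sides of a link whenever it contains one. Call a set \textit{spanning} if its closure contains every $\mathsf a^k$ and $\mathsf x^k$. The triples $\Delta_k=\{\mathsf a^k,\mathsf x^k,\mathsf x^{k+1}\}$ are spanning.

\begin{claim}
Every spanning set $J$ with at most three elements is some $\Delta_k$.
\end{claim}

\begin{proof}
A spanning set generates $\Delta_0$ at some finite step, and is then already spanning. So we may argue by induction on the steps.

Before the first step, each link lies inside $C$ or avoids it. A spanning set must therefore contain some $\mathsf a^i$, some $\mathsf x^j$ with $j$ even, and some $\mathsf x^j$ with $j$ odd. It must also contain a side of some $L_k$. So $J$ consists of that side and an element $\mathsf x^j$ with $j\not\equiv k\pmod2$. The sides of the links $L_i$ are the pairs of the forms $\{\mathsf a^i,\mathsf x^i\}$ and $\{\mathsf a^i,\mathsf x^{i+1}\}$. Hence $\{\mathsf a^k,\mathsf a^{k+1},\mathsf x^k,\mathsf x^{k+2},\mathsf x^j\}$ is closed under links unless $j=k+1$. Thus $J$ is $\Delta_k$ or $\Delta_{k+1}$.

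Consider a step which links $P$ to a new pair $Q$. At this step the elements of $Q$ occur in no other link. If $Q\nsubseteq J$, then $J\setminus Q$ was spanning at the previous step, so it is some $\Delta_k$ and equals $J$. If $Q\subseteq J$, then $(J\setminus Q)\cup P$ was spanning at the previous step, so it is some $\Delta_k$. But then $P$ is $\{\mathsf a^k,\mathsf x^k\}$ or $\{\mathsf a^k,\mathsf x^{k+1}\}$, and both were linked from the start. This is a contradiction.
\end{proof}

Build the vertical track in the same way, with elements $\mathsf b^k,\mathsf y^k$ and triples $\Delta'_k$. Extend the colourings of $C$ so that
\[ \chi_0(\mathsf x^{2i},\mathsf y^{2j})=\chi_1(\mathsf x^{2i+1},\mathsf y^{2j+1})=\vartheta(i,j).\]
Let $B_z=C_z$, and extend the bijections for the equations $x+1=x$ by the identity outside $C$. This defines $B$. The triples $\Delta_{2i}$ and $\Delta'_{2j}$ form a point $p_{ij}\in\Omega_T(B)$ of colour $\vartheta(i,j)$. Because $\vartheta$ is a tiling, no pair of triples $\Delta_k,\Delta'_l$ forms an element of $E(B)$.

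Run the witness on a copy of $p_{ij}$, where $\vartheta(i,j)\in M$. The input can be recovered from the output. Outside $C$, a program can reach new track elements only through links. So both triples of the output are spanning. By the claim, the output is a copy of some $p_{i'j'}$ with $\vartheta(i',j')\in M'$. This defines the injection.

To bound the distance, let $D_r$ be the least set which contains the horizontal track of $C$, contains $\mathsf a^k$ and $\mathsf x^k$ for $|k-2i|\leq2r+1$, and contains $Q$ whenever it contains $P$, for each freely added link. It contains no other $\mathsf a^k$ or $\mathsf x^k$, and it meets such a $Q$ only if it contains $P$. So if one side of any link lies in $D_r$, the other lies in $D_{r+1}$. Hence $|i'-i|$ is bounded in terms of the depth of the program. The same holds for $|j'-j|$.
\end{proof}

\subsection{The two applications}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
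For Dedekind-infinite cardinals, each clause in the proof of Corollary \ref{cor:translation} has just one relevant case, in which all variables are large. For such systems $\vdash$ is $\Pi^0_2$. Theorem \ref{thm:complete} therefore gives the upper bound.

For hardness, let $\psi$ be a $\Pi^0_2$ sentence. Compute a deterministic Turing machine which, started on a blank tape, never halts, and enters a marked state infinitely often exactly when $\psi$ is true. We use the standard coding of computations by tilings with a prescribed origin (see \cite{Robinson}). Consider the picture whose row $j>0$ is the configuration at time $j$ and whose negative rows carry a filler symbol. Row $0$ is the initial configuration, written with three special symbols for the head cell, the cells to its left, and the cells to its right. Local rules force the entire picture from the head cell of row $0$. Take as tiles the $3\times3$ blocks which obey these rules, matched by overlap.

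This gives a tile set $T$, a tile $o$, and a set $M\subseteq T\setminus\{o\}$ with the following properties. Exactly one tiling $\vartheta$ has $o$ at the origin. The tile $o$ occurs nowhere else in $\vartheta$. The set $\vartheta^{-1}(M)$ is infinite exactly when $\psi$ is true. Consider the Horn law which says that $\Sigma_T$ implies
\[ \Omega_{M\cup\{o\}}\leq\Omega_M+zE.\]

Suppose that $\psi$ is true. Given a solution, take $F$ and $G$ as in Lemma \ref{lem:action}. Send the points of $F$ into $zE$. On orbits in $G$ with no point of colour $o$, use the identity. Any other orbit in $G$ has a point $p$ with $\vartheta_p=\vartheta$. This point is unique and has trivial stabilizer, so the orbit is canonically identified with $\mathbb Z^2$. On all of these orbits use one fixed injection $\vartheta^{-1}(M\cup\{o\})\to\vartheta^{-1}(M)$. Thus the law holds in every transitive model of $\ZF$.

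Suppose instead that $\vartheta^{-1}(M)$ has finite size $k$. By Lemma \ref{lem:grid}, a witness with multiplicities $n$ and $m$ gives $n(k+1)\leq mk$. This is impossible when $m\leq(1+\eps)n$ and $\eps k<1$. By Theorem \ref{thm:complete}, the law fails in some transitive model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:permutation}]
Let $T$ be an aperiodic tile set: it has a tiling, but no tiling is invariant under a non-zero translation \cite{Berger,Robinson}. Consider the Horn law which says that $\Sigma_T$ implies
\[ 2\Omega_T\leq\Omega_T+zE.\]

Work in $\ZF$ or $\ZFA$, and suppose that the reals can be well-ordered. This is so in every permutation model, since the pure sets there satisfy choice \cite[Chapter 4]{Jech73}. Well-order the tilings. Given a solution, take $F$ and $G$ as in Lemma \ref{lem:action}. By aperiodicity, the action on $G$ is free, and distinct points of one orbit have distinct tilings $\vartheta_p$. Choosing from each orbit the point with the least tiling identifies $G$ with a set of the form $G_0\times\mathbb Z^2$. So $|2\times G|\leq|G|$. Since $2\times F$ injects into $zE$, the law holds.

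On the other hand, by Lemma \ref{lem:grid}, a witness for $2n\Omega_T\leq m(\Omega_T+zE)$ gives an injection $2n\times\mathbb Z^2\to m\times\mathbb Z^2$ which moves points by at most some distance $r$. Applying it to a square of side $k$ gives $2nk^2\leq m(k+2r)^2$ for every $k$. So $m\geq2n$, and therefore $\Sigma_T\nvdash2\Omega_T\leq\Omega_T+zE$. By Theorem \ref{thm:complete}, the law fails for sets of reals in a model of $\ZF+\DC$.
\end{proof}

\end{document}
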